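\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\defeq}{\stackrel{\text{def}}{=}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\order}[1]{\mathcal{O}\left( #1 \right)}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\phat}{\widehat{p}}
\newcommand{\pbar}{\overline{p}}
\newcommand{\dbar}{\overline{\delta}}

\begin{document}

\title{\bf The Round Complexity of Multi-Distribution Learning via Approximate Mini-Batch Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
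We consider agnostic multi-distribution learning when data must be requested in rounds. A learner with access to $k$ distributions seeks a predictor whose worst-case risk is within $\epsilon$ of the best in a class of log-cardinality $d$. With unlimited adaptivity the sample complexity is $\widetilde{\Theta}((d+k)/\epsilon^2)$. Haghtalab, Montasser, and Qiao (2025) attain this rate in $\Ot(\sqrt{k})$ rounds, and they leave open whether a subpolynomial number of rounds is possible. We prove that it is not, and we determine the trade-off between samples and rounds. With $R = \mathcal{O}(1/\epsilon)$ rounds the sample complexity is $(d + k + dk/R^3)/\epsilon^2$, up to factors polylogarithmic in $k$. Consequently $\widetilde{\Theta}(\min\{k^{1/3}, d^{1/3}, 1/\epsilon\})$ rounds are necessary and sufficient for the optimal rate. The algorithm is a mini-batch dual averaging method in which each batch is drawn from a mixture that only approximates the one needed. The lower bound applies to all learners, including randomized and improper ones. For classes of VC dimension $d$ the lower bound holds unchanged, and it is matched whenever $\epsilon \le 1/\min\{d,k\}$.
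\end{abstract}

\section{Introduction}

A single predictor is often required to work well for several populations, such as the clients of a federated system or the groups in a fairness constraint~\cite{Blum2017,Mohri2019,Sagawa2020}. A learner that may choose where to collect its data can save a great deal by concentrating on the populations that turn out to be difficult. However, each new request for data takes time, and so it is important to know how many rounds of requests are needed to realize these savings.

This paper answers that question using mini-batches, as in distributed online prediction. Dekel et al.~\cite{Dekel2012} hold the predictor fixed over a mini-batch, so that the expensive operation, averaging across a network, is invoked only rarely. Tsianos and Rabbat~\cite{TsianosRabbat} showed that the average need not be exact. In their analysis of dual averaging, the residual left by an approximate protocol is one more gradient error, and it is harmless when it is small enough relative to the batch size.

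In our problem the expensive operation is a request for data. The average to be computed is a weighted average of $k$ risks, with weights that change at every update. We freeze the weights used for sampling over a whole mini-batch, so the batch delivers only an approximation of the required average. The proximal term of dual averaging then keeps the residual small, and a small reserve of extra examples suffices to correct it.

We first describe the problem and what is known about it.

\subsection{Multi-Distribution Learning}

There are $k$ sources, and source $i$ produces independent examples from an unknown distribution $P_i$. A hypothesis $h$ in a known class $\cH$ has loss $f(h,z)$ on an example $z$, and its risk on source $i$ is $F_i(h) \defeq \E_{z \sim P_i}[f(h,z)]$. The goal is to output a possibly randomized predictor $\phat$ such that
\begin{equation}
\max_{i} F_i(\phat) \le \OPT + \epsilon \;, \qquad \text{where } \OPT \defeq \inf_{h \in \cH} \max_i F_i(h) \;. \label{eqn:goal}
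\end{equation}
No hypothesis is assumed to have small risk; this is the \emph{agnostic} setting.

Let $d$ bound $\ln|\cH|$. Taking $\Ot(d/\epsilon^2)$ examples from every source solves the problem at a total cost of $\Ot(dk/\epsilon^2)$. Haghtalab, Jordan, and Zhao~\cite{HJZ2022} showed that adaptive sampling reduces the cost to $\Ot((d+k)/\epsilon^2)$, and that $\Omega((d+k)/\epsilon^2)$ examples are necessary. Zhang et al.~\cite{Zhang2024} and, up to a subpolynomial factor, Peng~\cite{Peng2024} extended the upper bound to classes of VC dimension $d$, answering a question from~\cite{Awasthi2023}.

\subsection{Sampling in Rounds}

In one \emph{round} the learner specifies how many examples it wants from each source, and then it receives them all. The request may depend on everything received in earlier rounds. The method of~\cite{HJZ2022} chooses a new source after every update, and the method of~\cite{Zhang2024} uses a number of rounds that grows like $1/\epsilon^2$.

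Haghtalab, Montasser, and Qiao~\cite{HMQ2025} studied the trade-off between samples and rounds. In the realizable setting they showed that the sample complexity with $R$ rounds is roughly $d k^{\Theta(1/R)}/\epsilon$, so logarithmically many rounds are enough. In the agnostic setting they achieved $\Ot((d+k)/\epsilon^2)$ samples with $\Ot(\sqrt{k})$ rounds. They also proved polynomial lower bounds in an abstract query model that captures most existing algorithms. Those bounds do not apply to the learning problem itself, and it was left open whether some other technique could use a subpolynomial number of rounds.

\subsection{Contributions}

Our first contribution is an algorithm which, for every $R \ge 1$, uses at most $R$ rounds and
\[
\order{ \frac{(d+k)\log k}{\epsilon^2} + \frac{dk \log^2 k}{R^3 \epsilon^2} }
\]
samples. The second term disappears once $R$ exceeds a constant multiple of $\log(k)/\epsilon$. In particular, $k^{1/3}$ rounds suffice for the optimal sample complexity, compared with the $\sqrt{k}$ known previously.

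Our second contribution is a matching lower bound: every $R$-round learner needs $\Omega(dk/(R^3\epsilon^2))$ samples, as long as $R \le 1/(72\epsilon)$ and $d$ and $k$ are not so small that this term is irrelevant. To our knowledge this is the first polynomial lower bound on the number of rounds for the agnostic learning problem. It answers the question above in the negative, both for finite classes and for VC classes.

Together these results determine the trade-off for finite classes up to logarithmic factors. For VC classes our upper bound has an additional term $\Ot(dk/\epsilon)$, and so it matches the lower bound when $\epsilon \le 1/\min\{d,k\}$. We do not determine the exact exponent for VC classes at larger $\epsilon$.

\subsection{Paper Organization}

Section~\ref{sec:prob} fixes the model. Section~\ref{sec:protocols} describes exact and approximate protocols for sampling from a mixture, and Section~\ref{sec:alg} builds the algorithm on the approximate one. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:analysis}, with three supporting lemmas deferred to the appendices. Section~\ref{sec:discussion} compares them with earlier work, and Section~\ref{sec:conc} lists what remains open.

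\section{Notation and Assumptions}
\label{sec:prob}

We write $[k] = \{1,\dots,k\}$, $(x)_+ = \max\{x,0\}$, and $\mathcal{S}_k$ for the probability simplex in $\mathbb{R}^k$. The relative entropy is $\KL(w \| u) = \sum_i w_i \ln(w_i/u_i)$. The notations $\Ot$ and $\widetilde{\Theta}$ hide factors polylogarithmic in $k$, $d$, and $1/\epsilon$. Throughout, $k \ge 2$, $d \ge 1$, and $0 < \epsilon \le 1$.

\begin{ass} \label{ass:loss}
The loss satisfies $0 \le f(h,z) \le 1$ for all $h$ and $z$.
\end{ass}

\begin{ass} \label{ass:class}
The class $\cH$ is finite, and $\ln|\cH| \le d$.
\end{ass}

Assumption~\ref{ass:class} is relaxed in Corollary~\ref{cor:vc}. For a distribution $p$ on $\cH$ we let $f(p,z)$ and $F_i(p)$ denote averages over $h \sim p$, and for $w \in \mathcal{S}_k$ we let $F(p,w) \defeq \sum_i w_i F_i(p)$. Let $p^*$ minimize $\max_i F_i(p)$ over distributions on $\cH$, and call the minimum $F^*$. Then $F^* \le \OPT$.

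An \emph{$(R,n)$-learner} is a randomized procedure that always uses at most $R$ rounds and at most $n$ examples, and that satisfies~\eqref{eqn:goal} with probability at least $0.9$ for every choice of $P_1,\dots,P_k$. It knows $\cH$, $k$, and $\epsilon$, and its computation is unrestricted. Our algorithm outputs a distribution on $\cH$. Our lower bound concerns binary classification with the zero-one loss, and it allows any randomized classifier as the output.

\section{Mixture Sampling Protocols}
\label{sec:protocols}

The basic operation we need is the following. Given \emph{target weights} $w \in \mathcal{S}_k$, return a random function $g \colon \cH \to [0,\infty)$ with $\E[g(h)] = F(h,w)$ for every $h$. A protocol for this task is judged by the second moment of $g$ and by the number of rounds it consumes over a long sequence of calls with changing targets.

\subsection{Exact Mixture Sampling}

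The obvious protocol draws $I \sim w$, requests $z \sim P_I$, and returns $g = f(\cdot,z)$. The second moment is at most one. On the other hand, a new round is needed every time $w$ changes.

\subsection{Approximate Mixture Sampling with a Reserve}
\label{subsec:approx}

Suppose instead that we have already obtained a \emph{mini-batch} of independent pairs $(I,z)$, with $I \sim u$ and $z \sim P_I$, for some \emph{frozen weights} $u \in \mathcal{S}_k$ with positive entries. A mini-batch of any size costs one round. Importance weights bounded by $2$ recover the part $\min\{w_i, 2u_i\}$ of each target weight. What is left over is the \emph{residual} $r$, and its mass is the \emph{discrepancy} $\delta$:
\begin{equation}
r_i \defeq (w_i - 2u_i)_+ \;, \qquad \delta \defeq \sum_{i=1}^k r_i \le 1 \;. \label{eqn:residual}
\end{equation}
To account for the residual we keep a \emph{reserve} of unread examples from every source. Fix an integer $B \ge 1$. One call to the protocol does the following.
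\begin{enumerate}
\item Read the next unread pair $(I,z)$ of the mini-batch, and set $\alpha = \min\{w_I/u_I, 2\}$.
\item Independently, choose source $i$ with probability $r_i/B$, and choose no source with the remaining probability $1 - \delta/B$. If a source is chosen, read the next unread example $z'$ in its reserve.
\item Return $g = \alpha f(\cdot,z) + B f(\cdot,z')$, omitting the second term if no source was chosen.
\end{enumerate}

\begin{lem} \label{lem:protocol}
Let Assumption~\ref{ass:loss} hold, and suppose that $u$ and $w$ are determined by what has been read before the call. Conditionally on that information, the reserve is read with probability $\delta/B$, and for every $h$,
\[
\E[g(h)] = F(h,w) \qquad \text{and} \qquad \E[g(h)^2] \le 4 + 2B\delta \;.
\]
\end{lem}

The proof is in Appendix~\ref{app:protocol}. The reserve is managed as follows. It starts with $q$ examples from each source. After every $q$ reads from the reserve, counted over all sources together, one round is used to replace the examples that were read. Hence no source ever runs out. A run that makes at most $Bq$ reads needs at most $B-1$ of these extra rounds and at most $(k+B)q$ reserve examples in total.

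The source of the cube in our bounds can now be seen. We will show that with $B$ mini-batches the discrepancy is about $1/B$ on average. The second moment in Lemma~\ref{lem:protocol} then stays bounded, although only a $1/B^2$ fraction of the calls read the reserve. These reads are spread over $B$ refills, so $q$ need only be a $1/B^3$ fraction of the number of calls.

\section{Dual Averaging with Approximate Mini-Batch Mixtures}
\label{sec:alg}

As in~\cite{HJZ2022}, we let a hypothesis player and a weight player run no-regret algorithms against each other. The method has integer parameters $B$, $b$, $m$ and step sizes $\eta, \gamma > 0$. It runs for $B$ batches. Each batch has $b$ steps, and each step makes $m$ calls to the protocol of Section~\ref{subsec:approx}. Thus there are $N \defeq Bb$ steps and $M \defeq Nm$ calls.

In the first round we request the initial reserve, together with $N$ \emph{evaluation examples} $z_i(t,s)$, $t \in [B]$, $s \in [b]$, from each source $i$. The frozen weights $u(1)$ and the distribution $p$ on $\cH$ are initially uniform.

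At the start of batch $t$ we request a mini-batch of $bm$ pairs using the frozen weights $u(t)$, and we set $Y(t,0) = 0 \in \mathbb{R}^k$. Step $s \in [b]$ begins by computing the target weights
\begin{equation}
w(t,s) = \arg\max_{w \in \mathcal{S}_k} \Big\{ \ip{w}{Y(t,s-1)} - \beta(s) \KL(w \| u(t)) \Big\} \;, \qquad \beta(s) \defeq \frac{b+s}{2b\eta} \;. \label{eqn:w}
\end{equation}
Explicitly, $w_i(t,s) \propto u_i(t) \exp(Y_i(t,s-1)/\beta(s))$. Next, $m$ times in succession, we call the protocol with target $w(t,s)$, obtain $g$, and update
\begin{equation}
p(h) \leftarrow \frac{p(h) e^{-\gamma g(h)}}{\sum_{h'} p(h') e^{-\gamma g(h')}} \;. \label{eqn:p}
\end{equation}
Let $\pbar(t,s)$ be the average of the $m$ distributions held just before these updates. The step ends by reading one evaluation example from each source:
\begin{equation}
y_i(t,s) = f\big(\pbar(t,s), z_i(t,s)\big) \;, \qquad Y(t,s) = Y(t,s-1) + y(t,s) \;. \label{eqn:y}
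\end{equation}
At the end of the batch, the frozen weights take one mini-batch step,
\begin{equation}
u_i(t+1) \propto u_i(t) \exp\big(\eta Y_i(t,b)\big) \;. \label{eqn:u}
\end{equation}
The distribution $p$ is never reset. The output is $\phat \defeq \frac{1}{N} \sum_{t,s} \pbar(t,s)$.

Update~\eqref{eqn:u} is entropic dual averaging~\cite{Nesterov2009} on mini-batches, and~\eqref{eqn:w} is a second dual averaging scheme that runs within the batch, centred at $u(t)$. It is essential that $\beta(s)$ increases with $s$. With $\beta(s) \equiv 1/\eta$, the weights $w(t,s)$ would be those of ordinary exponential weighting. Starting from about half that value produces a negative term in the regret, and this term pays for the discrepancy.

\section{Main Results}
\label{sec:results}

\subsection{Upper Bounds}

\subsubsection{Joint Bound on the Excess Risk and the Discrepancy}

Let $\delta(t,s)$ be the discrepancy~\eqref{eqn:residual} between $w(t,s)$ and $u(t)$, and define
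\[
\dbar \defeq \frac{1}{N} \sum_{t,s} \E[\delta(t,s)] \;, \qquad \Delta \defeq \max_i F_i(\phat) - F^* \ge 0 \;.
\]
Our first result controls both quantities at once.

\begin{thm} \label{thm:general}
Let Assumptions~\ref{ass:loss} and~\ref{ass:class} hold, and run~\eqref{eqn:w}--\eqref{eqn:u} with no limit on the number of refills of the reserve. Then
\[
\E[\Delta] + \left( \frac{1}{2b\eta} - \gamma B \right) \dbar \;\le\; \frac{\ln k}{\eta N} + \frac{\eta}{4} + \sqrt{\frac{\ln k}{2N}} + \frac{d}{\gamma M} + 2\gamma \;.
\]
\end{thm}

The proof is in Section~\ref{sec:generalProof}. The right-hand side involves only the totals $N$ and $M$, and not the way the steps are divided into batches. Since $\Delta \ge 0$, the inequality also bounds $\dbar$, and hence the use of the reserve.

\subsubsection{Samples and Rounds}

\begin{thm} \label{thm:upper}
Let Assumptions~\ref{ass:loss} and~\ref{ass:class} hold. For every integer $R \ge 1$ there is a choice of parameters for which the method uses at most $R$ rounds and
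\begin{equation}
n = \order{ \frac{(d+k)\log k}{\epsilon^2} + \frac{dk\log^2 k}{R^3\epsilon^2} } \label{eqn:upper}
\end{equation}
examples, and returns $\phat$ with $\max_i F_i(\phat) \le F^* + \epsilon$ with probability at least $0.95$. If $R \ge 480 \lceil \ln k \rceil/\epsilon$, then the second term in~\eqref{eqn:upper} can be omitted.
\end{thm}

The proof is in Section~\ref{sec:upperProof}. The number of rounds is met exactly, with no hidden logarithmic factor. The confidence can be raised in the usual way without additional rounds, by running independent copies side by side and comparing their outputs on further evaluation examples requested at the start.

\begin{cor} \label{cor:vc}
Consider binary classification with a class $\cH$ of VC dimension at most $d$. For every $R \ge 2$ there is an $(R,n)$-learner with
\[
n = \Ot\left( \frac{d+k}{\epsilon^2} + \frac{dk}{R^3\epsilon^2} + \frac{dk}{\epsilon} \right) \;.
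\]
The second term can be omitted if $R \ge C\log(k)/\epsilon$ for an absolute constant $C$, and the third is dominated by the first if $\epsilon \le 1/\min\{d,k\}$.
\end{cor}

\subsection{Lower Bound}

The next theorem shows that the term $dk/(R^3\epsilon^2)$ belongs to the problem and not merely to our method.

\begin{thm} \label{thm:lower}
Let $R \ge 1$ be an integer such that
\begin{equation}
R \le \frac{1}{72\epsilon} \;, \qquad k \ge 240 R \;, \qquad d \ge 15 R \log_2(20k) \;. \label{eqn:conditions}
\end{equation}
There is a class $\cH$ of at most $2^d$ binary classifiers, and hence of VC dimension at most $d$, for which every $(R,n)$-learner has
\[
n \ge 10^{-7} \cdot \frac{dk}{R^3 \epsilon^2} \;.
\]
\end{thm}

The proof is in Section~\ref{sec:lowerProof}. The last two conditions in~\eqref{eqn:conditions} cost little: if either fails, then $dk/R^3 = \mathcal{O}(d + k\log k)$. By the last statement of Theorem~\ref{thm:upper}, the first condition cannot be relaxed by more than a logarithmic factor.

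\subsection{Rounds and Scaling}

Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} with the $\Omega((d+k)/\epsilon^2)$ bound of~\cite{HJZ2022} gives the worst-case sample complexity of classes with $\ln|\cH| \le d$. For $R \le 1/(72\epsilon)$ it is
\[
\frac{1}{\epsilon^2}\left( d + k + \frac{dk}{R^3} \right)
\]
up to factors polylogarithmic in $k$. For $R \ge 480\lceil \ln k\rceil/\epsilon$ it is $(d+k)/\epsilon^2$ up to a factor $\mathcal{O}(\log k)$. In terms of rounds, this reads as follows.

\begin{cor} \label{cor:rounds}
Let $R^* \defeq \min\{k^{1/3}, d^{1/3}, 1/\epsilon\}$.
\begin{enumerate}
\item Every class with $\ln|\cH| \le d$ can be learned with $\Ot((d+k)/\epsilon^2)$ examples in $\mathcal{O}(R^*\log k)$ rounds. The same holds for classes of VC dimension at most $d$ when $\epsilon \le 1/\min\{d,k\}$.
\item Let $A \ge 1$. If every class of at most $2^d$ classifiers has an $(R,n)$-learner with $n \le A(d+k)/\epsilon^2$, then $R = \Omega\big(R^*/(A^{1/3}\log k)\big)$.
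\end{enumerate}
\end{cor}

For example, when $d \ge k$ and $\epsilon \le k^{-1/3}$, a learner with $k^{o(1)}$ rounds needs $dk^{1-o(1)}/\epsilon^2$ examples. That is almost as many as a learner with no adaptivity at all.

\section{Analysis}
\label{sec:analysis}

\subsection{Proof of Theorem~\ref{thm:general}}
\label{sec:generalProof}

We bound the regret of each player and add the two bounds. The bound for the weight player holds for every realization of the data.

\begin{lem} \label{lem:weights}
For any vectors $y(t,s) \in [0,1]^k$, the weights defined by~\eqref{eqn:w} and~\eqref{eqn:u} satisfy
\[
\max_i \sum_{t,s} y_i(t,s) - \sum_{t,s} \ip{w(t,s)}{y(t,s)} + \frac{1}{2b\eta} \sum_{t,s} \delta(t,s) \;\le\; \frac{\ln k}{\eta} + \frac{\eta N}{4} \;.
\]
\end{lem}

The proof is in Section~\ref{sec:weightsProof}. Let $L \defeq \frac{1}{N}\sum_{t,s} F(\pbar(t,s), w(t,s))$. Both $\pbar(t,s)$ and $w(t,s)$ are fixed before the examples $z_i(t,s)$ are read. Hence $y_i(t,s)$ has conditional mean $F_i(\pbar(t,s))$, and
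\[
\E\Big[\frac{1}{N}\sum_{t,s} \ip{w(t,s)}{y(t,s)}\Big] = \E[L] \;.
\]
For each $i$, the quantity $X_i \defeq N F_i(\phat) - \sum_{t,s} y_i(t,s)$ is a sum of $N$ martingale differences, each of which lies conditionally in an interval of length one. Hoeffding's lemma gives $\E[e^{\lambda X_i}] \le e^{\lambda^2 N/8}$, and therefore $\E[\max_i X_i] \le \sqrt{N \ln(k)/2}$. Dividing the inequality of Lemma~\ref{lem:weights} by $N$ and taking expectations, we get
\begin{equation}
\E\big[\max_i F_i(\phat)\big] - \E[L] + \frac{\dbar}{2b\eta} \le \frac{\ln k}{\eta N} + \frac{\eta}{4} + \sqrt{\frac{\ln k}{2N}} \;. \label{eqn:dualBound}
\end{equation}

For the hypothesis player, number the calls $a = 1,\dots,M$. Let $p_a$ be the distribution held before call $a$, and let $g_a$ be the function returned. Since $e^{-x} \le 1 - x + x^2/2$ for $x \ge 0$,
\[
\ln \ip{p_a}{e^{-\gamma g_a}} \le -\gamma\ip{p_a}{g_a} + \frac{\gamma^2}{2}\ip{p_a}{g_a^2} \;.
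\]
By~\eqref{eqn:p}, the left-hand sides sum to $\ln\big(|\cH|^{-1}\sum_h e^{-\gamma\sum_a g_a(h)}\big)$, which is at least $-d - \gamma\sum_a \ip{p^*}{g_a}$. This yields the standard bound for exponential weights~\cite{CesaBianchiBook},
\[
\sum_{a=1}^M \ip{p_a - p^*}{g_a} \le \frac{d}{\gamma} + \frac{\gamma}{2}\sum_{a=1}^M \ip{p_a}{g_a^2} \;.
\]
Take expectations, apply Lemma~\ref{lem:protocol} to each call, and use $F(p^*,w) \le F^*$ for every $w \in \mathcal{S}_k$. After dividing by $M$ we obtain
\begin{equation}
\E[L] - F^* \le \frac{d}{\gamma M} + 2\gamma + \gamma B \dbar \;. \label{eqn:primalBound}
\end{equation}
The sum of~\eqref{eqn:dualBound} and~\eqref{eqn:primalBound} is the claimed inequality. \qed

\subsection{Proof of Lemma~\ref{lem:weights}}
\label{sec:weightsProof}

Fix a batch $t$, and abbreviate $u = u(t)$, $w_s = w(t,s)$, $y_s = y(t,s)$, and $Y_s = Y(t,s)$. Define
\[
\Phi(Y,\beta) \defeq \max_{w \in \mathcal{S}_k}\big\{ \ip{w}{Y} - \beta\KL(w\|u) \big\} = \beta \ln \sum_i u_i e^{Y_i/\beta} \;.
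\]
By Hoeffding's lemma and $\beta(s) \ge 1/(2\eta)$,
\[
\Phi(Y_s,\beta(s)) - \Phi(Y_{s-1},\beta(s)) = \beta(s)\ln\sum_i w_{s,i} \, e^{y_{s,i}/\beta(s)} \le \ip{w_s}{y_s} + \frac{\eta}{4} \;.
\]
Moreover, $w_s$ attains the maximum in $\Phi(Y_{s-1},\beta(s))$, and $\beta(s) - \beta(s-1) = 1/(2b\eta)$. Therefore
\begin{align*}
\Phi(Y_{s-1},\beta(s)) &= \ip{w_s}{Y_{s-1}} - \beta(s-1)\KL(w_s\|u) - \frac{\KL(w_s\|u)}{2b\eta} \\
&\le \Phi(Y_{s-1},\beta(s-1)) - \frac{\KL(w_s\|u)}{2b\eta} \;.
\end{align*}
Add these two inequalities and sum over $s \in [b]$. Since $\Phi(0,\beta(0)) = 0$ and $\beta(b) = 1/\eta$,
\begin{equation}
\frac{1}{\eta}\ln\sum_i u_i(t) e^{\eta Y_i(t,b)} \le \sum_{s=1}^b \left( \ip{w_s}{y_s} - \frac{\KL(w_s\|u)}{2b\eta} \right) + \frac{\eta b}{4} \;. \label{eqn:batch}
\end{equation}
By~\eqref{eqn:u}, the left-hand sides of~\eqref{eqn:batch} telescope over $t$ to
\[
\frac{1}{\eta}\ln\Big( \frac{1}{k}\sum_i e^{\eta\sum_t Y_i(t,b)} \Big) \ge \max_i \sum_{t,s} y_i(t,s) - \frac{\ln k}{\eta} \;.
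\]

It remains to compare the relative entropy with the discrepancy. The convex function $\psi(x) = x\ln x - x + 1$ is nonnegative, and its tangent at $x = e$ gives $\psi(x) \ge x + 1 - e \ge x - 2$. Thus
\[
\KL(w_s\|u) = \sum_i u_i \, \psi(w_{s,i}/u_i) \ge \sum_i (w_{s,i} - 2u_i)_+ = \delta(t,s) \;,
\]
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{sec:upperProof}

Let $\Lambda = \lceil \ln k\rceil$, $\xi = \epsilon/160$, and $B_0 = \lceil 3\Lambda/\xi \rceil$. Take $B = B_0$ if $R \ge B_0$, and otherwise take $B = \min\{\lceil R/2\rceil, k\}$. In both cases $B \le B_0 \le \Lambda/\xi^2$. Set
\[
b = \left\lceil \frac{\Lambda}{B\xi^2} \right\rceil \;, \qquad m = \lceil 4d \rceil \;, \qquad \eta = \frac{\Lambda}{\xi N} \;, \qquad \gamma = \frac{\xi}{4\Lambda} \;.
\]
Then $\Lambda/\xi^2 \le N \le 2\Lambda/\xi^2$ and $M \le 10 d\Lambda/\xi^2$. The five terms on the right in Theorem~\ref{thm:general} are at most $\xi$, $\xi/4$, $\xi/\sqrt{2}$, $\xi$, and $\xi/2$, respectively. Also $1/(2b\eta) = \xi B/(2\Lambda) = 2\gamma B$. Hence
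\[
\E[\Delta] + \frac{\xi B}{4\Lambda}\,\dbar \le 4\xi \;.
\]
Both terms on the left are nonnegative. So $\Prob(\Delta > \epsilon) \le 1/40$ by Markov's inequality, and
\begin{equation}
\dbar \le \frac{16\Lambda}{B} \;. \label{eqn:dbar}
\end{equation}

Suppose first that $R \ge B_0$. Since $Y(t,s) \in [0,b]^k$ and $\beta(s) \ge 1/(2\eta)$, we have $w_i(t,s) \le e^{2\eta b} u_i(t)$. Here $2\eta b = 2\Lambda/(\xi B) \le 2/3 < \ln 2$. The residual is therefore always zero, and no reserve is needed. The method uses $B \le R$ rounds and $kN + M = \mathcal{O}((d+k)\log(k)/\epsilon^2)$ examples.

Now suppose that $R < B_0$. By Lemma~\ref{lem:protocol} and~\eqref{eqn:dbar}, the expected number of reads from the reserve is $M\dbar/B \le 16\Lambda M/B^2$. Take
\[
q = \left\lceil \frac{640\Lambda M}{B^3} \right\rceil \;.
\]
Then more than $Bq$ reads occur with probability at most $1/40$. We allow only $B-1$ refills, and we stop with an arbitrary output if read number $Bq+1$ is called for. Otherwise the run coincides with the one analyzed above. The failure probability is thus at most $1/20$, and the number of rounds is always at most $2B - 1 \le R$.

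Since $B \le k$, the number of examples is always at most
\[
kN + M + (k+B)q \le kN + M + 2k + \frac{1280\, k\Lambda M}{B^3} \;.
\]
If $B = \lceil R/2\rceil$, the last term is $\mathcal{O}(dk\log^2(k)/(R^3\epsilon^2))$. If $B = k$, it is $\mathcal{O}(M)$. This proves~\eqref{eqn:upper}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{sec:lowerProof}

We arrange the sources in many disjoint chains, of which only one matters. A good predictor must identify the last source on that chain. Finding the successor of a source requires many examples from it or from its successor. A learner must therefore either follow the chain one round at a time, or sample heavily from a constant fraction of all sources.

Set
\[
J = 2R+1 \;, \qquad W = \lfloor k/J \rfloor \;, \qquad D = \lfloor d/J \rfloor \;, \qquad \theta = 12 J\epsilon \;.
\]
Since $J \le 3R$, the conditions~\eqref{eqn:conditions} give $W \ge 80$, $D \ge 4\log_2(20k)$, and $\theta \le 1/2$.

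\paragraph{The class.}
Labels are $y \in \{-1,+1\}$. The domain consists of a special point $\star$ and the pairs $(j,x)$ with $j \in [J]$ and $x \in \mathbb{F}_2^D$. For $\sigma \in \mathbb{F}_2^D$ let $\chi_\sigma(x) = (-1)^{\sigma\cdot x}$. The class $\cH$ has one classifier for each tuple $(\sigma_1,\dots,\sigma_J)$; it labels $\star$ by $+1$ and $(j,x)$ by $\chi_{\sigma_j}(x)$. Thus $|\cH| = 2^{JD} \le 2^d$.

We describe an arbitrary randomized classifier by its expected label $\varphi$, a function from the domain to $[-1,1]$. Its risk on source $v$ is $(1 - C_v(\varphi))/2$, where $C_v(\varphi)$ is the expectation under $P_v$ of the label times the value of $\varphi$.

\paragraph{The sources.}
Arrange $JW$ of the sources in $J$ layers of $W$ nodes each. Any remaining sources always produce the point $\star$ with label $+1$. Join consecutive layers by independent, uniformly random perfect matchings. Every node outside the first layer then has a \emph{parent} in the previous layer, and every node outside the last layer has a \emph{child} in the next. Fix a node $v_1$ in the first layer, and let $v_1, v_2, \dots, v_J$ be the path starting there. Give each node $v$ an independent uniform \emph{secret} $\sigma_v \in \mathbb{F}_2^D$.

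For a node $v$ in layer $j$, the distribution $P_v$ is the uniform mixture of three components. In each, $x$ is uniform on $\mathbb{F}_2^D$.
\begin{itemize}
\item \emph{Base:} the point $\star$, with $\E[y] = \theta$.
\item \emph{Out:} the point $(j,x)$, with $\E[y \mid x] = \theta\chi_{\sigma_v}(x)$.
\item \emph{In:} if $j \ge 2$ and $v'$ is the parent of $v$, the point $(j-1,x)$, with $\E[y \mid x] = -\theta\chi_{\sigma_{v'}}(x)$. If $j = 1$, the point $\star$, with $\E[y] = -\theta$ when $v = v_1$ and $\E[y] = 0$ otherwise.
\end{itemize}

Write $\widehat{\varphi}_j(\sigma) = \E_x[\varphi(j,x)\chi_\sigma(x)]$, and define
\[
\mathcal{L}(\varphi) \defeq \{ v \text{ in layer } J \colon \widehat{\varphi}_J(\sigma_v) \ge 1/2 \} \;.
\]

\begin{lem} \label{lem:decode}
Suppose that the secrets are distinct and that $\varphi$ satisfies~\eqref{eqn:goal}. Then $\mathcal{L}(\varphi)$ contains $v_J$ and has at most four elements.
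\end{lem}

\begin{proof}
Let $h^* \in \cH$ be the classifier of the tuple $(\sigma_{v_1},\dots,\sigma_{v_J})$. At a node on the path, the three components contribute $\theta/3$, $\theta/3$, and $-\theta/3$ to $C_v(h^*)$. At any other node they contribute $\theta/3$, $0$, and $0$, because distinct characters are orthogonal. The remaining sources have $C_v(h^*) = 1$. Hence $\OPT \le 1/2 - \theta/6$, and~\eqref{eqn:goal} implies $C_v(\varphi) \ge \theta/3 - 2\epsilon$ for all $v$.

Let $c_0 = \varphi(\star)$ and $c_j = \widehat{\varphi}_j(\sigma_{v_j})$ for $j \ge 1$. Then $C_{v_j}(\varphi) = \frac{\theta}{3}(\varphi(\star) + c_j - c_{j-1})$. Summing over $j \in [J]$ and using $\varphi(\star) \le 1$ gives
\[
\frac{\theta}{3}(J - 1 + c_J) \ge \frac{J\theta}{3} - 2J\epsilon \;.
\]
So $c_J \ge 1 - 6J\epsilon/\theta = 1/2$, which means that $v_J \in \mathcal{L}(\varphi)$. Finally, Parseval's identity gives $\sum_\sigma \widehat{\varphi}_J(\sigma)^2 \le 1$, so at most four coefficients are at least $1/2$.
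\end{proof}

We need two further lemmas, proved in Appendices~\ref{app:hiding} and~\ref{app:chasing}. The first says that a small number of examples reveal almost nothing, not even that a secret is present. Let $n_0 = \lfloor D/(8\theta^2) \rfloor$.

\begin{lem} \label{lem:hiding}
Draw $\sigma \in \mathbb{F}_2^D$ uniformly, and then draw at most $2n_0$ independent pairs $(x,y)$ with $x$ uniform and $\E[y \mid x] = \theta\chi_\sigma(x)$, the number of pairs being fixed in advance. The law of the pairs is within total variation distance $2^{-D/4}$ of the uniform law.
\end{lem}

The second concerns the random matchings alone. A \emph{query} to a node reveals its parent and its child.

\begin{lem} \label{lem:chasing}
Suppose that a randomized procedure makes at most $Q$ queries in $R$ rounds, choosing all queries of a round before any of them is answered, and then outputs a list of at most four nodes. The list contains $v_J$ with probability at most
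\[
\frac{8Q}{WR} + \frac{8}{W} \;.
\]
\end{lem}

\paragraph{Changing the law.}
Fix an $(R,n)$-learner, and run it on the random instance. Let $\mathcal{E}$ be the event that its output $\varphi$ has $v_J \in \mathcal{L}(\varphi)$ and $|\mathcal{L}(\varphi)| \le 4$. The secrets are distinct except with probability $k^2 2^{-D} \le 0.05$. So $\Prob(\mathcal{E}) \ge 0.85$ by Lemma~\ref{lem:decode}.

We may generate the examples from streams. Each node has an infinite stream of examples from each of its three components. A draw from $P_v$ picks a component uniformly and takes the next element of its stream. Streams supported on $\star$ have laws that do not depend on the secrets or the matchings. For each of the other streams, call its first $n_0$ elements its \emph{prefix}.

The secret $\sigma_v$ affects only the out-stream of $v$ and the in-stream of the child of $v$, if there is one. Let $\Pi_v$ be the list of pairs $(x,y)$ in these prefixes, with the labels from the in-stream negated. Given the matchings, the experiment can be generated independently for each $v$ in three stages:
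\begin{enumerate}
\item Draw $\Pi_v$ from its marginal law.
\item Draw $\sigma_v$ from its conditional law given $\Pi_v$. This is defined for every value of $\Pi_v$, because $\theta < 1$.
\item Draw the rest of the streams given $\sigma_v$.
\end{enumerate}
Let $\widetilde{\Prob}$ be the law obtained by drawing $\Pi_v$ uniformly in the first stage and leaving everything else unchanged. By Lemma~\ref{lem:hiding}, the two laws are within total variation distance $k2^{-D/4} \le 0.05$. Hence
\begin{equation}
\widetilde{\Prob}(\mathcal{E}) \ge 0.8 \;. \label{eqn:tildeP}
\end{equation}
Under $\widetilde{\Prob}$, the prefixes of the streams at all nodes are uniform, and they are independent of each other and of the matchings.

\paragraph{Simulating the learner.}
We now reproduce the learner's run under $\widetilde{\Prob}$ using only queries. The simulator generates the prefixes, the streams supported on $\star$, and the choices of component with its own randomness. This lets it supply the first $n_0$ examples from every node.

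Call a node \emph{heavy} once the learner has requested more than $n_0$ examples from it. In each round, the simulator queries all nodes that the requests of this round make heavy. A query to $v$ identifies its child and its parent $v'$, when they exist, and so it determines $\Pi_v$ and $\Pi_{v'}$. The simulator draws $\sigma_v$ and $\sigma_{v'}$ from their conditional laws, unless it has done so already. From then on it can supply any number of examples from $v$.

When the learner outputs $\varphi$, the simulator draws the remaining secrets of the last layer. This needs no queries, because those nodes have no children. It outputs $\mathcal{L}(\varphi)$ if this set has at most four elements, and the empty list otherwise.

The simulator uses $R$ rounds. Each heavy node accounts for at least $n_0 + 1 > D/(8\theta^2)$ examples, so it makes at most $Q = 8\theta^2 n/D$ queries. Lemma~\ref{lem:chasing} and~\eqref{eqn:tildeP} give $0.8 \le 8Q/(WR) + 0.1$, and hence $Q \ge WR/12$. Using $D \ge d/(2J)$, $W \ge k/(2J)$, and $J \le 3R$, we conclude that
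\[
n \ge \frac{DWR}{96\,\theta^2} \ge \frac{dkR}{55296\, J^4\epsilon^2} \ge 10^{-7}\cdot\frac{dk}{R^3\epsilon^2} \;. \qquad \qed
\]

\subsection{Proofs of Corollaries~\ref{cor:vc} and~\ref{cor:rounds}}

For Corollary~\ref{cor:vc} we use the covering reduction of~\cite{Awasthi2023}. Fix $h^* \in \cH$ with $\max_i F_i(h^*) \le \OPT + \epsilon/3$. In a preliminary round, request $n_1 = \mathcal{O}((d\log(2/\epsilon) + \log k)/\epsilon)$ examples from each source. By the realizable PAC bound~\cite{Blumer1989} and a union bound over the sources, the following holds with probability at least $0.95$: every $h \in \cH$ that agrees with $h^*$ on all of these points disagrees with $h^*$ with probability at most $\epsilon/3$ under each $P_i$.

Let $\cH' \subseteq \cH$ contain one classifier for each labelling of these points that $\cH$ can produce. Sauer's lemma gives $\ln|\cH'| = \mathcal{O}(d\log(k/\epsilon))$. On the event above, some member of $\cH'$ has worst-case risk at most $\OPT + 2\epsilon/3$. Applying Theorem~\ref{thm:upper} to $\cH'$, with accuracy $\epsilon/3$ and $R-1$ rounds, proves the corollary.

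For the first part of Corollary~\ref{cor:rounds}, take $R = 1 + \lceil\min\{d,k\}^{1/3}\rceil$, so that $dk/R^3 \le \max\{d,k\}$. Alternatively take $R = \lceil C\log(k)/\epsilon\rceil$ for a large enough constant $C$, if this is smaller.

For the second part, suppose first that~\eqref{eqn:conditions} holds. Then Theorem~\ref{thm:lower} gives
\[
R^3 \ge 10^{-7}\,\frac{dk}{A(d+k)} \ge 10^{-7}\,\frac{\min\{d,k\}}{2A} \;.
\]
If~\eqref{eqn:conditions} fails, then $R$ exceeds one of $1/(72\epsilon)$, $k/240$, and $d/(15\log_2(20k))$. Each of these is $\Omega(R^*/\log k)$. \qed

\section{Discussion}
\label{sec:discussion}

Table~\ref{tab:comparison} compares our results with earlier ones. The closest work is~\cite{HMQ2025}, which builds on~\cite{Zhang2024}. Those methods keep enough data to compute an accurate best response to the current weights, and they request more when this is no longer possible. Our method does not try to estimate the current mixture accurately at any single step. Its estimates are unbiased but may be very noisy, and one exponential weights learner averages the noise over the entire run. This is what allows the reserve to be so small. It is also why we need a finite class or a cover, whereas the earlier methods handle VC classes directly.

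\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{| c || c | c | c |} \hline
Method & Class & Samples & Rounds \\ \hline \hline
Uniform sampling & VC & $\Ot(dk/\epsilon^2)$ & $1$ \\ \hline
\cite{HJZ2022} & finite & $\Ot((d+k)/\epsilon^2)$ & one per update \\ \hline
\cite{Zhang2024} & VC & $\Ot((d+k)/\epsilon^2)$ & $\Ot(1/\epsilon^2)$ \\ \hline
\cite{HMQ2025} & VC & $\Ot((d+k)/\epsilon^2)$ & $\Ot(\sqrt{k})$ \\ \hline
Corollary~\ref{cor:rounds}, upper bound & finite, or VC with $\epsilon \le \frac{1}{\min\{d,k\}}$ & $\Ot((d+k)/\epsilon^2)$ & $\Ot(R^*)$ \\ \hline
Corollary~\ref{cor:rounds}, lower bound & finite or VC & $\Ot((d+k)/\epsilon^2)$ & $\widetilde{\Omega}(R^*)$ \\ \hline
\end{tabular}
\caption{Samples and rounds for agnostic multi-distribution learning. Here $R^* = \min\{k^{1/3}, d^{1/3}, 1/\epsilon\}$, and $d$ is the log-cardinality or the VC dimension, as appropriate.} \label{tab:comparison}
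\end{table}

The presentation follows Tsianos and Rabbat~\cite{TsianosRabbat} in separating the analysis of mini-batch dual averaging from that of an approximate averaging protocol. There, the protocol's error is made small by running more gossip iterations. Here, no request can guarantee a small discrepancy in advance, so the weight player is penalized for creating one and the reserve corrects what remains.

Several ingredients of the upper bound are borrowed. The reduction to a game between no-regret players is from~\cite{HJZ2022}. Negative proximal terms like the one in Lemma~\ref{lem:weights} are familiar from mirror-prox and optimistic methods~\cite{Nemirovski2004,RakhlinSridharan2013}, and using the nonnegativity of a duality gap to bound such terms is an argument from learning in games~\cite{Anagnostides2022}. Reading the reserve rarely and reweighting is the device of label-efficient prediction~\cite{CesaBianchiBook}.

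The lower bound combines a telescoping chain, of the kind used for distributed optimization in~\cite{ArjevaniShamir2015}, with a pointer-chasing argument~\cite{NisanWigderson1993}. Hidden sequential structure also underlies the query-model bounds of~\cite{HMQ2025}. To pass from queries to samples we hide each link behind noisy parities~\cite{BKW2003}, using only their statistical hardness, which is proved by the classical second moment method~\cite{IngsterSuslina}. The three powers of $R$ have a simple explanation in this construction. One comes from dividing the dimension $d$ among the layers. The other two arise because the label bias must be of order $R\epsilon$ for the end of the chain to matter.

\section{Conclusion and Future Work}
\label{sec:conc}

Agnostic multi-distribution learning, unlike its realizable counterpart, requires polynomially many rounds to reach its optimal sample complexity. For finite classes the right number is $\min\{k^{1/3}, d^{1/3}, 1/\epsilon\}$ up to logarithmic factors, and it is attained by drawing mini-batches from mixtures that are only approximately correct.

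Two questions remain. The first concerns VC classes with $\epsilon > 1/\min\{d,k\}$. For instance, when $d \ge k$ and $1/k \ll \epsilon \le k^{-1/3}$, the number of rounds is now known to lie between $k^{1/3}$ and $k^{1/2}$ up to logarithmic factors, but the cover used in Corollary~\ref{cor:vc} is too expensive to close the gap. The second is computational. Our method maintains a weight for every hypothesis, and we do not know whether the same trade-off can be achieved with polynomially many calls to an empirical risk minimization oracle.

\appendix

\section{Proof of Lemma~\ref{lem:protocol}}
\label{app:protocol}

Requests and refills determine when examples arrive, but the iterates never depend on an unread pair or example. So, given everything read before the call, $I \sim u$ and $z \sim P_I$. Likewise, the next example in the reserve of source $i$ has law $P_i$. A source is chosen with probability $\sum_i r_i/B = \delta/B$, and
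\[
\E[g(h)] = \sum_i \min\{w_i, 2u_i\} F_i(h) + \sum_i \frac{r_i}{B}\cdot B F_i(h) = F(h,w) \;.
\]
Since $\alpha \le 2$ and $\E[\alpha] \le 1$, we have $\E[\alpha^2] \le 2$. Using $(a+a')^2 \le 2a^2 + 2a'^2$ and Assumption~\ref{ass:loss},
\[
\E[g(h)^2] \le 2\E[\alpha^2] + 2B^2\cdot\frac{\delta}{B} \le 4 + 2B\delta \;. \qquad \qed
\]

\section{Proof of Lemma~\ref{lem:hiding}}
\label{app:hiding}

Let $\ell \le 2n_0$ be the number of pairs, and let $U$ denote the uniform law. Given $\sigma$, a single pair has density $1 + \theta y\chi_\sigma(x)$ with respect to $U$. By orthogonality,
\[
\E_U\big[(1 + \theta y\chi_\sigma(x))(1 + \theta y\chi_{\sigma'}(x))\big] = 1 + \theta^2\mathbf{1}\{\sigma = \sigma'\} \;.
\]
Let $\rho$ be the density of the $\ell$ pairs after averaging over $\sigma$. With $\sigma$ and $\sigma'$ independent and uniform,
\[
\E_U[(\rho-1)^2] = \E_{\sigma,\sigma'}\big[(1 + \theta^2\mathbf{1}\{\sigma=\sigma'\})^\ell\big] - 1 \le 2^{-D}e^{\ell\theta^2} \le 2^{-D}e^{D/4} \le 2^{-D/2} \;.
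\]
By the Cauchy--Schwarz inequality, the total variation distance $\frac{1}{2}\E_U|\rho - 1|$ is at most $2^{-D/4}$. \qed

\section{Proof of Lemma~\ref{lem:chasing}}
\label{app:chasing}

By fixing its randomness we may assume that the procedure is deterministic. Matching $j$ is the one between layers $j$ and $j+1$. Call it \emph{crowded} once queries have revealed more than $W/2$ of its edges. Each query reveals at most two edges, so at most $4Q/W$ matchings ever become crowded.

For the analysis we maintain a \emph{frontier} $\kappa$, initially $1$, and we reveal some additional edges. After each round we repeat the following for as long as it applies: if $\kappa < J$, and either the edge $(v_\kappa, v_{\kappa+1})$ has been revealed or matching $\kappa$ is crowded, then reveal that edge and increase $\kappa$ by one. The additional edges all lie behind the frontier.

Consider the start of a round, or the time of the final output, and suppose that $\kappa < J$. The history determines $\kappa$ and $v_\kappa$. The event that a given history occurs is exactly the event that its revealed edges are present. So, conditionally on the history, the matchings are independent, and each is uniform among those containing its revealed edges.

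The edge from $v_\kappa$ to the next layer is unrevealed, and matching $\kappa$ is not crowded. Hence $v_{\kappa+1}$ is uniform on a set of at least $W/2$ nodes. The later matchings are conditionally independent of matching $\kappa$, and they map layer $\kappa+1$ bijectively onto each later layer. It follows that
\begin{equation}
\Prob(v \text{ is on the path} \mid \text{history}) \le \frac{2}{W} \qquad \text{for every node $v$ in a layer beyond $\kappa$.} \label{eqn:uniform}
\end{equation}

Call a query a \emph{hit} if it is made to a node of the path in a layer beyond the frontier, where the frontier is taken at the start of that round. Let $H$ be the total number of hits. By~\eqref{eqn:uniform}, $\E[H] \le 2Q/W$.

Suppose that the frontier moves from $j$ to $j+1$ and that matching $j$ is not crowded. Then $v_j$ or $v_{j+1}$ was queried in some round at whose start $\kappa \le j$. Either that query was a hit, or it was a query to $v_j$ with $\kappa = j$. Each hit accounts for at most two values of $j$, and the second case accounts for at most one value of $j$ per round. Therefore the final frontier satisfies
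\[
\kappa - 1 \le R + 2H + \frac{4Q}{W} \;.
\]
Since $J - 1 = 2R$, the event $\kappa = J$ requires $2H + 4Q/W \ge R$. By Markov's inequality it has probability at most $8Q/(WR)$. If instead $\kappa < J$ at the end, then by~\eqref{eqn:uniform} a list of four nodes contains $v_J$ with conditional probability at most $8/W$. \qed

\end{document}
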